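\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Stability of\\ Loewner Collisions and Spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lind, Marshall and Rohde proved that a Loewner trace with a regular driving term
asymptotic to $\kappa\sqrt{1-t}$ ends in a collision of prescribed angle if
$\kappa>4$, and in a logarithmic spiral if $|\kappa|<4$. We derive both statements
from one asymptotic formula for the trace, obtained by integrating an elementary
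identity between three solutions of the Loewner equation. As an application,
a driving term given in closed form shows that the space of driving terms with
continuous traces is not starlike.
\end{abstract}

\tableofcontents

\section{Introduction and Results}

Let $\lambda:[0,1]\to\R$ be continuous, and consider the Loewner equation
\begin{equation}\label{ODE}
\frac{d}{dt}g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z,
\end{equation}
in the upper half-plane $\H$. By \cite{MR} and \cite{L1}, driving terms with
H\"older-$1/2$ norm $\|\lambda\|_{1/2}<4$ generate simple curves. Call $\lambda$
{\it regular} if it has local Lip $1/2$ norm less than $4$ in the sense of
\cite{LMR}, that is, if there are $C<4$ and $0<\delta<1$ with
\begin{equation}\label{regular}
|\lambda(t')-\lambda(t)|\le C\sqrt{t'-t}\qquad\text{whenever}\quad
0<t'-t<\delta(1-t).
\end{equation}
Such a $\lambda$ has a simple trace $\gamma$ on $[0,1)$, and the question is what
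happens at time $1$. Kager, Nienhuis and Kadanoff \cite{KNK} answered it for
$\lambda(t)=\kappa\sqrt{1-t}$. The main theorem of Lind, Marshall and Rohde
\cite[Theorems 1.3 and 6.1]{LMR} says that the answer is stable. It is stated for
the renormalized curves
$$\gamma_T(t)=\frac{g_T\bigl(\gamma(T+t(1-T))\bigr)}{\sqrt{1-T}}.$$

\begin{thm}\label{t:collision}
Let $\lambda$ be regular, with $\lambda(t)/\sqrt{1-t}\to\kappa>4$ as $t\to1$.
Then $\gamma$ is simple on $[0,1)$ and extends continuously to $[0,1]$. For all $T$
close enough to $1$, the curve $\gamma_T[0,1]$ is a Jordan arc, $\gamma_T(1)$ is
real, and
\begin{equation}\label{angle}
\lim_{t\to1}\arg\bigl(\gamma_T(t)-\gamma_T(1)\bigr)
=\pi\,\frac{1-\sqrt{1-16/\kappa^2}}{1+\sqrt{1-16/\kappa^2}}.
\end{equation}
One may take $T=0$ if $\sup_{t<1}|\lambda(t)/\sqrt{1-t}-\kappa|$ is smaller than a
positive constant depending only on $\kappa$.
\end{thm}

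\noindent
As pointed out in \cite{LMR}, the endpoint $\gamma(1)$ can lie on an earlier part of
$\gamma$, so in general it is $\gamma_T$, and not $\gamma$, that is a Jordan arc
ending on $\R$. Other time intervals, other values of $\lambda(1)$ and the case
$\kappa<-4$ follow by scaling, translation and reflection. Our argument proves the
companion result \cite[Theorem 6.2]{LMR} at the same time:

\begin{thm}\label{t:spiral}
Let $\lambda$ be regular, with $\lambda(t)/\sqrt{1-t}\to\kappa\in(-4,4)$, and put
$\theta=-\arcsin(\kappa/4)$. Then $\gamma$ extends to a Jordan arc $\gamma[0,1]$
with $\gamma(1)\in\H$, and it is asymptotically similar to a logarithmic spiral:
\begin{equation}\label{similar}
\lim_{\eta\to0^+}\frac{\gamma(1-x\eta)-\gamma(1)}{\gamma(1-\eta)-\gamma(1)}
=x^{e^{i\theta}\cos\theta}\qquad\text{locally uniformly in }x>0.
\end{equation}
\end{thm}

The proof in \cite{LMR} constructs the traces of $\kappa\sqrt{1-t}$, establishes
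by quasiconformal methods that traces depend continuously on driving terms, and
then assembles $\gamma$ from nearly self-similar pieces using distortion estimates.
We keep its underlying idea, that the backward flow contracts towards a fixed
point, but need none of these three steps. Instead we follow a single point of the
trace under the flow and compare it with two special solutions. Beyond textbook
facts, the only result we quote is the simple curve theorem of \cite{L1}, which
\cite{LMR} uses as well.

Comparisons with a real solution also appear in later work on this problem. Zhang and
Zinsmeister \cite{ZZ} allow $\lambda(t)/\sqrt{1-t}$ to oscillate; their continuity
theorem requires a lower limit of at least $5$ and does not address the angle.
Lind \cite{L2} studies the tangential case $\kappa=\infty$.

Stability was used in \cite{LMR} to show that the driving terms with continuous
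traces do not form a starlike set, answering a question of Angel. The other
ingredient there is an analysis of spirals around general compact sets
\cite[Theorem 1.1]{LMR}, which we do not reprove. For Angel's question, one explicit
example is enough:

\begin{thm}\label{t:example}
Define $\lambda$ on $[0,\frac38]$ by $\lambda(\frac38)=0$ and
\begin{equation}\label{example}
\tfrac38-t=\tfrac18(2\tau^2+2\tau+3)e^{-2\tau},\qquad
\lambda(t)=(2\tau+1)e^{-\tau},\qquad 0\le\tau<\infty.
\end{equation}
For $r\in\R$, the trace of $r\lambda$ extends continuously to $[0,\frac38]$ if and
only if $r\ne\pm1$.
\end{thm}

Section \ref{s:basics} contains two preparatory lemmas. Theorems \ref{t:collision}
and \ref{t:spiral} are proved in Section \ref{s:collisions}, and
Theorem \ref{t:example} in Section \ref{s:example}.

\section{Basics}\label{s:basics}

\subsection{Definitions and first properties}

See \cite[Chapter 4]{La} for the standard properties of \eqref{ODE}. The {\it hull}
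$K_t$ consists of the points of $\H$ whose solution reaches the singularity by time
$t$. The map $g_t:\H\setminus K_t\to\H$ is conformal, and $f_t$ denotes its inverse.
The result that we quote is \cite[Theorem 2]{L1}:

\medskip
\noindent{\it If $\|\lambda\|_{1/2}<4$ on $[0,T]$, then $K_t=\gamma(0,t]$ for a simple
curve $\gamma$ with $\gamma(0)=\lambda(0)$ and $\gamma(0,T]\subset\H$.}
\medskip

For such a slit, $f_t$ is continuous on $\overline\H$ by Carath\'eodory's theorem,
and $f_t(\lambda(t))=\gamma(t)$. The shifted function $\lambda(t+\cdot)$ drives the
hulls $g_t(K_{t+\cdot}\setminus K_t)$. A regular $\lambda$ has norm at most $C$ on
each interval $[t,t']$ as in \eqref{regular}, so by concatenating finitely many
slits we see that its trace is simple on every $[0,t]$ with $t<1$.

If this trace has a limit $\gamma(1)$, then it also generates $K_1$. Indeed, the
domain $\H\setminus K_1$ lies in the unbounded component of
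$\H\setminus\gamma[0,1]$. Conversely, on that component $\Im g_t$ decreases as
$t\to1$ to a positive limit, by Harnack's theorem, so no point of it belongs to $K_1$.

The only other use of regularity is the following known cone estimate. We include
a proof, which follows the method of Rohde, Tran and Zinsmeister \cite{RTZ}.

\begin{lemma}\label{l:cone}
If $\|\lambda\|_{1/2}\le C<4$ on $[0,t]$, then $\Im\gamma(t)$ and
$|\gamma(t)-\lambda(0)|$ are both comparable to $\sqrt t$, with constants depending
only on $C$.
\end{lemma}

\begin{proof}
Put $\xi(u)=\lambda(t-u)$, and let $z=x+iy$ solve $\dot z=-2/(z-\xi)$ with
$z(0)=\xi(0)+i\eta$, $\eta>0$. Then $z(t)=f_t(\lambda(t)+i\eta)\to\gamma(t)$ as
$\eta\to0$. With $X=x-\xi$,
$$\dot x=\frac{-2X}{X^2+y^2},\qquad \frac{d}{du}y^2=\frac{4y^2}{X^2+y^2},$$
so it suffices to bound $|X|/y$ in terms of $C$.

Choose $k$ so large that $\rho=2k/\sqrt{1+k^2}>C/2$. Since $X(0)=0$, by symmetry we
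need only consider an interval on which $X\ge ky$, with equality at the left end.
After translating and scaling, the interval is $[0,U]$, with $\xi(0)=0$, $x(0)=1$ and
$y(0)=1/k$. On it, $\dot x\le-\rho^2/(2X)$. Hence $v=C+x/\sqrt u\ge X/\sqrt u>0$ satisfies
$$2u\dot v\le C-v-\rho^2/v\le C-2\rho<0.$$
If $U>1$, then $v(1)\le C+1$, and integration gives $\log U\le 2(C+1)/(2\rho-C)$.
Since $x$ decreases and $y$ increases, $X/y\le k(1+C\sqrt U)$ is bounded as required.
\end{proof}

\subsection{A time change}\label{s:timechange}

Until the end of Section \ref{s:collisions}, $\lambda$ is as in
Theorem \ref{t:collision} or Theorem \ref{t:spiral}. We use the coordinates of
\cite{KNK} and \cite{LMR}, with time normalized as in \cite{ZZ}:
$$t=1-e^{-2s},\qquad G_s=e^sg_t,\qquad \sigma(s)=e^s\lambda(t),\qquad
\Gamma(s)=\gamma(t).$$
Then $\sigma(s)\to\kappa$ as $s\to\infty$, and $Z(s)=G_s(z)$ solves
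\begin{equation}\label{flow}
\dot Z=Z+\frac{4}{Z-\sigma}.
\end{equation}
For any solution $Z$ of \eqref{flow}, write
$$\hat Z=\frac{2}{Z-\sigma}.$$
Subtracting the equations for two distinct solutions $Z$ and $W$ gives
\begin{equation}\label{difference}
\frac{d}{ds}\log(Z-W)=1-\hat Z\hat W.
\end{equation}

\subsection{Two special solutions}

When $\sigma\equiv\kappa$, the constant solutions of \eqref{flow} are the roots
$\alpha,\beta$ of $z^2-\kappa z+4$. Thus $\alpha+\beta=\kappa$ and $\alpha\beta=4$.
Label them so that
$$0<\beta<2<\alpha\quad\text{if }\kappa>4,\qquad\qquad
\beta=\overline\alpha\in\H\quad\text{if }|\kappa|<4.$$
In both cases $|\Re\beta|<2$. The classical Lyapunov--Perron argument shows that
these solutions persist.

\begin{lemma}\label{l:special}
For each small $r>0$ there is $\eps=\eps(\kappa,r)\in(0,r)$ with the following
property. If $|\sigma-\kappa|\le\eps$ on $[s_0,\infty)$, then \eqref{flow} has
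solutions $a$ and $b$ on $[s_0,\infty)$ that stay within $r$ of $\alpha$ and $\beta$,
respectively, and converge to them as $s\to\infty$. They are real if $\kappa>4$.
\end{lemma}

\begin{proof}
Let $\zeta$ be either root, and put $\mu=1-\zeta^2/4$, so that $m=|\Re\mu|>0$.
For $w=Z-\zeta$, equation \eqref{flow} reads $\dot w=\mu w+R(w,\sigma)$, where $R$ and
$\partial_wR$ vanish at $(0,\kappa)$. If $r$ and then $\eps$ are small, we have
$|\partial_wR|\le m/2$ and $|R|\le mr$ for $|w|\le r$ and $|\sigma-\kappa|\le\eps$.
Let $s_*=\infty$ if $\Re\mu>0$, and $s_*=s_0$ otherwise. Then
$$w\mapsto\int_{s_*}^{s}e^{\mu(s-v)}R\bigl(w(v),\sigma(v)\bigr)\,dv$$
maps the set of continuous functions on $[s_0,\infty)$ with $|w|\le r$ and $w(s)\to0$
into itself, and contracts the supremum norm by a factor $1/2$. Its fixed point
gives the solution, and is real if $\zeta$ is real.
\end{proof}

Notice that $\hat a\to-\alpha/2$ and $\hat b\to-\beta/2$. Fix $r=r(\kappa)$ so small
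that on $[s_0,\infty)$ the functions $a,b,\sigma$ stay a definite distance apart and
\begin{equation}\label{choice}
\Im a\le0\le\Im b,\qquad 1-(\Re\hat b)^2\ge2c
\end{equation}
for some $c>0$, with $\Im b>0$ if $|\kappa|<4$. Every sufficiently large $s_0$ is
allowed, and so is $s_0=0$ if $\sup|\sigma-\kappa|\le\eps$.

\section{Collisions and spirals}\label{s:collisions}

Both stability theorems will be read off from the next formula. Put $q=\beta/\alpha$,
and on $\overline\H\setminus\{0\}$ use the branch of the logarithm with imaginary part
in $[0,\pi]$.

\begin{prop}\label{p:formula}
As $S\to\infty$,
\begin{equation}\label{formula}
G_{s_0}(\Gamma(S))-b(s_0)=\bigl(A+o(1)\bigr)
\exp\Bigl(-\int_{s_0}^S(1-\hat b^2)\,ds\Bigr),
\end{equation}
where $A=\alpha\exp\bigl(q\log(\beta-\alpha)-q\log\beta\bigr)$.
\end{prop}

\noindent{\it Outline of the proof.} For $S>s_0$ we follow the solution
$$Z(s)=G_s(\Gamma(S))\in\H,\qquad s_0\le s<S,$$
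which reaches the singularity at time $S$. Run backwards, it approaches $b$
exponentially fast. The logarithmic derivative of
$(Z-b)\bigl(\frac{Z-a}{b-a}\bigr)^{-q}$ then equals $1-\hat b^2$ up to an error whose
integral tends to $0$, and integrating gives \eqref{formula}.

\medskip
Below, $M$ denotes various constants that do not depend on $s$ or $S$.

\begin{lemma}\label{l:attract}
We have $Z(s)\to\sigma(S)$ as $s\to S$. Moreover, with $u=S-s$,
$$|\hat Z(s)-\hat b(s)|\le M(1+u^{-1/2})e^{-cu}\qquad\text{for }s_0\le s<S.$$
\end{lemma}

\begin{proof}
Fix $u_0>0$ with $1-e^{-2u_0}<\delta$. If $u\le u_0$, then Lemma \ref{l:cone} applies
to $\lambda$ on $[1-e^{-2s},1-e^{-2S}]$. After multiplication by $e^s$, it says that
\begin{equation}\label{tip}
\Im Z(s)\asymp|Z(s)-\sigma(s)|\asymp\sqrt{1-e^{-2u}}.
\end{equation}
This proves the first claim, and the second for $u\le u_0$.

For $u\ge u_0$ we use the quantity familiar from Julia's lemma,
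$$D=\frac{|Z-b|^2}{\Im Z}.$$
Apply \eqref{difference} with $W=b$ and with $W=\overline Z$. Since $\hat Z$ and
$\hat b$ lie in the closed lower half-plane, $\Re(\hat Z\hat b)\le\Re\hat Z\,\Re\hat b$,
and so
$$\frac{d}{ds}\log D=1+|\hat Z|^2-2\Re(\hat Z\hat b)
\ge1+(\Re\hat Z-\Re\hat b)^2-(\Re\hat b)^2\ge2c.$$
By \eqref{tip}, $D(S-u_0)\le M$. Hence $D(s)\le Me^{-2cu}$. Finally, the definition
of $\hat Z$ and $\hat b$ gives
$$|\hat Z-\hat b|^2=\tfrac12|\hat b|^2D\,|\Im\hat Z|\le MD\bigl(1+|\hat Z-\hat b|\bigr),$$
so that $|\hat Z-\hat b|\le M(D+\sqrt D)\le Me^{-cu}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:formula}]
Set $Z(S)=\sigma(S)$. By \eqref{choice}, $Z-a$ and $b-a$ lie in
$\overline\H\setminus\{0\}$, so
$$L=\log(Z-a)-\log(b-a)\qquad\text{and}\qquad\Phi=(Z-b)e^{-qL}$$
are continuous on $[s_0,S]$. Three applications of \eqref{difference} give
\begin{equation}\label{identity}
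\frac{\dot\Phi}{\Phi}=1-\hat Z\hat b+q\hat a(\hat Z-\hat b)
=1-\hat b^2+(q\hat a-\hat b)(\hat Z-\hat b).
\end{equation}
The function $E=|q\hat a-\hat b|$ does not depend on $S$, is bounded, and tends to $0$
by the choice of $q$. By Lemma \ref{l:attract}, the integral over $[s_0,S]$ of the last
term in \eqref{identity} has modulus at most
$$M\int_0^{S-s_0}E(S-u)\,(1+u^{-1/2})e^{-cu}\,du,$$
which tends to $0$ as $S\to\infty$ by dominated convergence. Therefore
$$\Phi(s_0)=\Phi(S)\exp\Bigl(-\int_{s_0}^S(1-\hat b^2)\,ds+o(1)\Bigr).$$
At the upper endpoint, $\sigma(S)-b(S)\to\alpha$, $\sigma(S)-a(S)\to\beta$ and
$b(S)-a(S)\to\beta-\alpha$, so $\Phi(S)\to A$. At the lower endpoint,
Lemma \ref{l:attract} gives $\hat Z(s_0)\to\hat b(s_0)\neq0$. Thus $Z(s_0)\to b(s_0)$
and $L(s_0)\to0$, and \eqref{formula} follows.
\end{proof}

For constant $\sigma$ and $a\equiv\alpha$, $b\equiv\beta$, the last term of
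\eqref{identity} vanishes. The identity then gives the exact solution of \cite{KNK},
and $\Phi$ is a multiple of the linearizing map $k$ of \cite[Section 3]{LMR} or of
$1/k$. This is the origin of our choice of $\Phi$.

\begin{proof}[Proof of Theorems \ref{t:collision} and \ref{t:spiral}]
Let $T=1-e^{-2s_0}$, so that $S\mapsto G_{s_0}(\Gamma(S))$ is a reparametrization of
$\gamma_T$. Since $\Re(1-\hat b^2)\ge2c$ by \eqref{choice}, formula \eqref{formula}
shows that $\gamma_T$ has the limit $\gamma_T(1)=b(s_0)$. The map $G_{s_0}^{-1}$ is
continuous on $\overline\H$, so $\gamma$ has the limit
$\gamma(1)=G_{s_0}^{-1}(b(s_0))$.

Suppose $\kappa>4$. Then $b(s_0)$ is real and different from
$\gamma_T(0)=\sigma(s_0)$, so $\gamma_T[0,1]$ is a Jordan arc. The exponential in
\eqref{formula} is positive, so $\arg(\gamma_T(t)-\gamma_T(1))$ tends to
$$\arg A=\pi\frac{\beta}{\alpha}
=\pi\,\frac{\kappa-\sqrt{\kappa^2-16}}{\kappa+\sqrt{\kappa^2-16}}.$$
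This is \eqref{angle}.

Suppose $|\kappa|<4$. Then $b(s_0)\in\H$, so $\gamma(1)\in\H\setminus\gamma[0,T]$.
As this holds for all $T$ near $1$, the curve $\gamma[0,1]$ is a Jordan arc. Here
$\beta=2ie^{i\theta}$, so $1-\hat b^2\to1+e^{2i\theta}=2e^{i\theta}\cos\theta$.
Because $G_{s_0}^{-1}$ is conformal at $b(s_0)$, formula \eqref{formula} yields
$$\frac{\Gamma(S+u)-\gamma(1)}{\Gamma(S)-\gamma(1)}
=(1+o(1))\exp\Bigl(-\int_S^{S+u}(1-\hat b^2)\,ds\Bigr)
\longrightarrow\exp(-2ue^{i\theta}\cos\theta),$$
locally uniformly in $u\in\R$. With $\eta=e^{-2S}$ and $x=e^{-2u}$, this is
\eqref{similar}.
\end{proof}

\section{An infinite spiral}\label{s:example}

The first infinite spiral with a H\"older-$1/2$ driving term was constructed in
\cite{MR}. The example \eqref{example} comes from prescribing one solution of
\eqref{ODE} and solving for $\lambda$, as is done for real solutions in \cite{ZZ}.

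\begin{proof}[Proof of Theorem \ref{t:example}]
Write $T=\frac38$. From \eqref{example},
$$\frac{dt}{d\tau}=\tfrac12(1+\tau^2)e^{-2\tau},\qquad
\frac{d\lambda}{d\tau}=(1-2\tau)e^{-\tau},\qquad
\lim_{t\to T}\frac{\lambda(t)}{\sqrt{T-t}}=4.$$
In particular $|\lambda'(t)|\le M/\sqrt{T-t}$, so $\lambda$ has norm at most
$M\sqrt{\delta/(1-\delta)}$ on $[t,t+\delta(T-t)]$. After scaling to $[0,1]$, each
$r\lambda$ is therefore regular, with $\kappa=4r$. Theorems \ref{t:collision} and
\ref{t:spiral}, together with reflection, give continuity for $r\ne\pm1$.

By reflection, it remains to treat $r=1$. For $p=1+i$, differentiation shows that
$$g_t(p)=(\tau+1+i)e^{-\tau},\qquad g_t(p)-\lambda(t)=(i-\tau)e^{-\tau}.$$
By \eqref{ODE}, the branch of $\log\frac{g_t(z)-g_t(p)}{z-p}$ that vanishes at
$\infty$ is
$$\Lambda_t(z)=-\int_0^t\frac{2\,dv}{(g_v(z)-\lambda(v))(g_v(p)-\lambda(v))}.$$
In particular,
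\begin{equation}\label{derivative}
\log g_t'(p)=\Lambda_t(p)=-\int_0^\tau\frac{v+i}{v-i}\,dv
=-\tau+2\arctan\tau-i\log(1+\tau^2).
\end{equation}
By Koebe's theorem, the distance from $p$ to $\gamma[0,t]$ is at least
$\Im g_t(p)/(4|g_t'(p)|)\ge e^{-\pi}/4$.

Suppose that $\gamma$ extends continuously to $[0,T]$. It then avoids $p$, so the
continuous branch of $\arg(z-p)$ on $\R\cup\gamma[0,t]$ that vanishes at $+\infty$ is
bounded independently of $t<T$. The function $\Lambda_t\circ f_t$ is continuous on
$\overline\H\cup\{\infty\}$, and for real $x$ its imaginary part is
$$\arg(x-g_t(p))-\arg(f_t(x)-p),$$
where the first term lies in $(-\pi,0)$. By the maximum principle, $\Im\Lambda_t(p)$
is bounded as $t\to T$. This contradicts \eqref{derivative}.
\end{proof}

\end{document}
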